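# Pivoting and retraction: a short proof of Werner's compactification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner attached a compactification of the Bruhat–Tits building to every faithful, geometrically irreducible representation of a semisimple group over a local field. She also determined when two such compactifications coincide. We give a short proof of both results, for her original definition and in every characteristic. The key observation is that Gaussian elimination with pivoting, applied to a fixed group element, has only finitely many possible outcomes. This gives the mixed Bruhat decomposition for arbitrary boundary points and a continuous retraction onto the compactified apartment. Compactness and the Hausdorff property follow at once.

## 1. Introduction

Let $G$ be the group of rational points of a connected semisimple group over a non-Archimedean local field. Let $X$ be its building and $A$ an apartment. Werner [W] uses the weights of a representation $\rho$ to compactify $A$, and glues copies of the result into a space $\overline X_\rho$. Her main results [W, Theorems 4.3 and 4.5] say that $\overline X_\rho$ is compact Hausdorff and that these spaces are classified by the face of the Weyl chamber containing the highest weight. A regular highest weight gives Landvogt's polyhedral compactification [L].

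### Previous proofs

* Werner computes the root groups at each boundary point and redoes the Bruhat–Tits product decomposition there. She proves a mixed Bruhat decomposition in which one point is interior. She then shows that the gluing relation is closed, using Levi decompositions, finiteness of Galois cohomology and the representation itself [W, 3.3–3.9, 4.2].
* Rémy, Thuillier and Werner [RTW1] embed $X$ in Berkovich analytic flag varieties, and identify the closures with Werner's spaces in [RTW2]. They also obtain the full mixed Bruhat decomposition, the maps between the compactifications and the boundary stratification. Their method needs affinoid subgroups, descent, and functoriality of buildings under field extensions.
* Charignon [C] gives the most elementary treatment I know. He compactifies any locally finite affine building, with or without a group, along a Weyl-invariant fan. He develops a theory of cones in the building, proves common-apartment theorems for galleries and chimneys, and constructs a topology on classes of cones. A uniqueness theorem then gives the comparison with [W].
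* For horofunction compactifications, compactness follows from Ascoli's theorem, and the work lies in identifying the result. Ciobotaru, Kramer and Schwer [CKS], who credit earlier work of Brill, defer the comparison with [W] to a sequel, which I have not seen.

### What is new

The proof given here uses no structure theory at the boundary. In particular it needs no description of boundary stabilizers, no cones or galleries in the building, and no analytic geometry. Its only inputs from Bruhat–Tits theory are standard facts about the uncompactified building, listed in §2.1. No result of the papers above is used to prove compactness or the classification.

The passage from the apartment to the building (§§3–4) rests on one finiteness statement, Lemma 1. It makes no use of weights or fans. It therefore applies to every equivariant compactification of $A$ at whose boundary $A$ is locally connected (Theorem B). To my knowledge both this argument and this generality are new. Sections 5 and 6 apply it to Werner's apartment by elementary convex geometry.

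The full mixed Bruhat decomposition and the domination maps, both left open in [W] and known from [RTW1, RTW2], come with the proof.

Several ingredients are classical. Retractions onto an apartment go back to Bruhat and Tits. Putting two boundary points in one apartment is also a step in [RTW1] and [C], and as I recall [C] also extends retractions to the boundary. Lemma 1 is a two-variable relative of the finite cover property of affine buildings (see [BS]). The embedding in a simplex in §5 is the usual picture of a projective toric variety. The facts on supports of weights reproved in Lemma 4 are due to Satake [S] and Borel–Tits [BoT, 12.16].

## 2. The statement

### 2.1. The building

Let $K$ be a non-Archimedean local field, $\mathbf G$ a connected semisimple $K$-group and $\mathbf S$ a maximal split torus. Write $G$, $N$, $Z$ for the $K$-points of $\mathbf G$, of the normalizer of $\mathbf S$ and of its centralizer. Put $W=N/Z$ and $A=X_*(\mathbf S)\otimes\mathbb R$. An element $n\in N$ acts on $A$ by an affine map whose linear part is its class $\bar n\in W$. The subgroup $Z$ acts through a lattice of translations.

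By a *root* we mean a non-divisible root of $\mathbf S$ in $\mathbf G$. Each root group $U_a\subset G$ has its decreasing Bruhat–Tits filtration $(U_{a,t})_{t\in\mathbb R}$. We put $U_{a,-\infty}=U_a$ and $U_{a,\infty}=\{1\}$. A *root element* is an element of some $U_a$.

For $x\in A$, let $U_x$ be generated by the groups $U_{a,x}=U_{a,-a(x)}$. Let $N_x$ be the stabilizer of $x$ in $N$, and put $P_x=N_xU_x$. The building $X$ is the topological quotient of $G\times A$ by the relation

$$(g,x)\sim(h,y)\iff \text{there is } n\in N \text{ with } nx=y \text{ and } g^{-1}hn\in P_x. \tag{1}$$

We regard $A$ as a subset of $X$ and use the following standard facts. In all of them, $x$ and $y$ are points of $A$.

**(F1)** The group $P_x$ is the stabilizer of $x$ in $G$, and it is compact and open [T, §§2–3]. For $u\in U_a\setminus\{1\}$ there is a largest real number $\varphi(u)$ with $u\in U_{a,\varphi(u)}$. The set $A^u$ of points of $A$ fixed by $u$ is the half-space $\{a\ge-\varphi(u)\}$ [BT, 6.2.1, 7.4.5].

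**(F2)** $G=P_xNP_y$ [BT, 7.3.4].

**(F3)** Each $g\in G$ agrees on $A\cap g^{-1}A$ with an element of $N$ [BT, 7.4.8].

**(F4)** Let $a_1,\dots,a_m$ list a positive system of roots in any order. Then the sets $U_x^\pm=U_{\pm a_1,x}\cdots U_{\pm a_m,x}$ are groups, and $P_x=N_xU_x^+U_x^-=U_x^+U_x^-N_x$ [BT, 6.4.9, 7.1.8].

**(F5)** For such a list, the product map $\prod_jU_{a_j}\times\prod_jU_{-a_j}\times Z\to G$ is injective [Bo, 14.21, 21.9].

### 2.2. Werner's construction

Let $\rho$ be a faithful, geometrically irreducible $K$-representation of $\mathbf G$. Let $\Lambda\subset A^*$ be the set of weights of $\mathbf S$ in $\rho$. It is finite and $W$-stable, and it spans $A^*$ because $\rho$ is faithful. For each basis $\Delta$ of the root system there is a highest weight $\lambda_\Delta\in\Lambda$: every difference $\lambda_\Delta-\lambda$ with $\lambda\in\Lambda$ is a non-negative combination of $\Delta$. We write $[\lambda_\Delta-\lambda]\subset\Delta$ for its support. Nothing else about $\rho$ will be used.

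Fix a $W$-invariant scalar product. A subset $Y\subset\Delta$ is *admissible* if $Y\cup\{\lambda_\Delta\}$ is connected for the relation of non-orthogonality. The *faces* are the sets

$$F_Y^\Delta=\{z\in A:\ a(z)=0 \text{ for } a\in Y,\quad (\lambda_\Delta-\lambda)(z)>0 \text{ whenever } [\lambda_\Delta-\lambda]\not\subset Y\},$$

where $\Delta$ is any basis and $Y$ is admissible. For a face $F$, let $\widetilde F$ be its closure in $A$, let $\langle F\rangle$ be its linear span, and let $\pi_F:A\to A/\langle F\rangle$ be the projection. Put

$$\overline A_\rho=\bigsqcup_F A/\langle F\rangle,\qquad \Gamma_F(B)=\bigcup_{F'\subset\widetilde F}\pi_{F'}(B+F),$$

where $F,F'$ are faces and $B\subset A$ is bounded and open. The sets $\Gamma_F(B)$ are taken as a basis of the topology. The group $N$ acts by $n\,\pi_F(z)=\pi_{\bar nF}(nz)$.

For $x\in\overline A_\rho$ and a root $a$, put

$$f_x(a)=\inf\big\{t\in\mathbb R:\ x\in\overline{\{a\ge-t\}}\big\}\in[-\infty,\infty],$$

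the closure being taken in $\overline A_\rho$. Let $U_x$ be generated by the groups $U_{a,f_x(a)}$, and put $P_x=N_xU_x$. Then $\overline X_\rho$ is the topological quotient of $G\times\overline A_\rho$ by (1).

**Theorem A (Werner).**

1. *The construction is well defined. The space $\overline X_\rho$ is compact Hausdorff, carries a continuous $G$-action, and contains $X$ as a dense open subspace. The closure of $A$ in it is $\overline A_\rho$, and the stabilizer of $x\in\overline A_\rho$ is $P_x$.*
2. *Let $\sigma$ be a second such representation. The identity of $X$ extends to a homeomorphism $\overline X_\rho\to\overline X_\sigma$ if and only if the highest weights of $\rho$ and $\sigma$ lie in the same face of the dominant chamber of $A^*$. In particular the family is finite. A regular highest weight gives the polyhedral compactification.*

## 3. Pivoting

For $D\subset A$, let $U(D)$ be the group generated by the root elements that fix $D$ pointwise.

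**Lemma 1.** *For every $g\in G$ there are finitely many closed sets $D_i,E_i\subset A$ and elements $n_i\in N$ such that*

$$A\times A=\bigcup_i D_i\times E_i\qquad\text{and}\qquad g\in U(D_i)\,n_i\,U(E_i)\ \text{ for each } i.$$

*Proof.* Call a factorization

$$g=u_1\cdots u_m\; n\; v_1\cdots v_m$$

*triangular* if $n\in N$ and, for some list $a_1,\dots,a_m$ of a positive system, $u_j\in U_{a_j}$ and $nv_jn^{-1}\in U_{-a_j}$ for all $j$.

There are only finitely many triangular factorizations of $g$. Indeed, write $n=\zeta n_0$, with $\zeta\in Z$ and $n_0$ in a fixed set of representatives of $W$. Then

$$gn_0^{-1}=\prod_j u_j\cdot\prod_j(nv_jn^{-1})\cdot\zeta,$$

so by (F5) the list and $n_0$ determine the factorization.

To each triangular factorization attach its middle factor $n$ and the closed sets $D=\bigcap_jA^{u_j}$ and $E=\bigcap_jA^{v_j}$. It remains to show that every pair $(x,y)\in A\times A$ lies in one of the sets $D\times E$.

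By (F2) there is $n'\in N$ with $g\in P_xn'P_y=P_xP_zn'$, where $z=n'y$. Choose a positive system $a_1,\dots,a_m$ with $a_j(x)\ge a_j(z)$ for all $j$. Then $U_x^-\subset U_z^-$ and $U_z^+\subset U_x^+$. So (F4) gives

$$P_xP_z=N_xU_x^+U_x^-P_z=N_xU_x^+P_z=N_xU_x^+U_z^+U_z^-N_z=N_xU_x^+U_z^-N_z .$$

Hence $g=n_1\,u_1\cdots u_m\,v_1\cdots v_m\,n_2$, where $u_j\in U_{a_j,x}$, $v_j\in U_{-a_j,z}$, and $n_1,n_2\in N$ satisfy $n_1x=x$ and $n_2y=z$. The factorization

$$g=\prod_j(n_1u_jn_1^{-1})\cdot n_1n_2\cdot\prod_j(n_2^{-1}v_jn_2)$$

is triangular for the list $(\bar n_1a_j)_j$. Its left factors fix $x$ and its right factors fix $y$. ∎

For $\mathrm{SL}_n$ this is Gaussian elimination with complete pivoting, with rows and columns weighted by $x$ and $y$. The outcome depends on the weights only through the positions of the pivots.

## 4. From the apartment to the building

Let $\overline A$ be any compact Hausdorff space that contains $A$ as a dense open subspace and satisfies the following two conditions.

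**(C1)** The action of each $n\in N$ on $A$ extends to a homeomorphism of $\overline A$.

**(C2)** Each point of $\overline A$ has a basis of open neighbourhoods $O$ with $O\cap A$ connected.

By density, the extensions in (C1) form an action of $N$. A bar over a subset of $A$ denotes its closure in $\overline A$. For $x\in\overline A$ put

$$U_x=\big\langle\, u \text{ a root element}:\ x\in\overline{A^u}\,\big\rangle,\qquad P_x=N_xU_x. \tag{2}$$

For $x\in A$ these are the groups of §2.1, by (F1).

Since $nA^u=A^{nun^{-1}}$, we have $nU_xn^{-1}=U_{nx}$. So $P_x$ is a group and $nP_xn^{-1}=P_{nx}$. It follows that (1) is an equivalence relation on $G\times\overline A$: symmetry is witnessed by $n^{-1}$, and transitivity by the product of the two witnesses.

Let $\overline X$ be the quotient space, and write $[g,x]$ for the class of $(g,x)$. The group $G$ acts through the first factor. By (1), we have $[gn,x]=[g,nx]$ for $n\in N$, and the stabilizer of $[1,x]$ is $P_x$.

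**Theorem B.**

**(a)** *$G=U_xNU_y$ for all $x,y\in\overline A$. Any two points of $\overline X$ can be written as $[k,x]$ and $[k,x']$ with the same $k\in G$.*

**(b)** *The space $\overline X$ is compact Hausdorff, $G$ acts continuously on it, and $X$ is a dense open subspace. The map $x\mapsto[1,x]$ embeds $\overline A$ as a retract of $\overline X$, and its image is the closure of $A$.*

**(c)** *Let $T$ be a Hausdorff space with a continuous $G$-action. Let $\psi:X\to T$ be an equivariant map whose restriction to $A$ extends continuously to $\overline A$. Then $\psi$ extends to a continuous equivariant map $\overline X\to T$, which is injective if it is injective on $\overline A$.*

We need two topological lemmas.

**Lemma 2.** *Let $\Psi$ be a continuous map from $G\times\overline A$ to a Hausdorff space. If its restriction to $G\times A$ factors through $X$, then $\Psi$ factors through $\overline X$.*

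*Proof.* For $n\in N$, the identity $\Psi(gn,x)=\Psi(g,nx)$ holds for $x\in A$, hence for $x\in\overline A$. For a root element $u$, the identity $\Psi(gu,x)=\Psi(g,x)$ holds for $x\in A^u$, hence for $x\in\overline{A^u}$. Both hold for every $g$. Therefore $\Psi(gp,x)=\Psi(g,x)$ for all $p\in P_x$. If $y=nx$ and $hn\in gP_x$, we get $\Psi(h,y)=\Psi(hn,x)=\Psi(g,x)$. ∎

**Lemma 3.** *Let finitely many closed sets $E_i$ cover $A$, and let $f:A\to A$ agree on each $E_i$ with some $n_i\in N$. Then $f$ extends to a continuous map $\overline A\to\overline A$.*

*Proof.* The map $f$ is continuous, by pasting. The closed sets $\overline{E_i}$ cover $\overline A$, so it suffices to show that the maps $n_i|_{\overline{E_i}}$ agree on overlaps.

Fix $x\in\overline A$. Put $I=\{i:x\in\overline{E_i}\}$ and $Q=\{n_ix:i\in I\}$. Choose pairwise disjoint open neighbourhoods $V_q$ of the points $q\in Q$. By (C2), $x$ has an open neighbourhood $O$ such that

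* $O\cap A$ is connected,
* $O\cap E_i=\emptyset$ for $i\notin I$,
* $n_iO\subset V_{n_ix}$ for $i\in I$.

The connected set $f(O\cap A)$ lies in $\bigsqcup_qV_q$. It meets every $V_q$, because $O$ meets $E_i$ for each $i\in I$. So $Q$ is a single point. ∎

*Proof of Theorem B.* **(a)** Let $g\in G$ and apply Lemma 1. The cover is finite, so

$$\overline A\times\overline A=\bigcup_i\overline{D_i}\times\overline{E_i}.$$

If $(x,y)\in\overline{D_i}\times\overline{E_i}$, then $U(D_i)\subset U_x$ and $U(E_i)\subset U_y$ by (2). Thus $g\in U_xNU_y$.

Given two points $[g,x]$ and $[h,y]$, write $g^{-1}h=unv$ with $u\in U_x$, $n\in N$ and $v\in U_y$. Then $[g,x]=[gu,x]$ and $[h,y]=[gu,ny]$.

**(b)** The set $G\times A$ is open, dense and saturated in $G\times\overline A$. So $X$ is a dense open subspace of $\overline X$. The action is continuous because $G$ is locally compact, so that the product of a quotient map with $\mathrm{id}_G$ is again a quotient map.

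*The retraction.* The group $N$ acts on $A$ through a countable group of affine maps, and countably many proper affine subspaces cannot cover $A$. So we can choose $o\in A$ such that $N_o$ acts trivially on $A$.

Every $P_o$-orbit in $X$ meets $A$, by (F2). It does so only once. Indeed, if $p\in P_o$ and $y,py\in A$, then (F3) gives $n\in N_o$ with $py=ny=y$. Let $r:X\to A$ send each point to the point of $A$ in its $P_o$-orbit.

For $g\in G$ define $r_g:A\to A$ by $r_g(y)=r(gy)$, and apply Lemma 1 to $g$. The sets $E_i$ for which $o\in D_i$ cover $A$. For such an $i$ and $y\in E_i$ we have $gy\in P_on_iy$, so $r_g(y)=n_iy$. By Lemma 3, $r_g$ has a unique continuous extension $\bar r_g:\overline A\to\overline A$.

This extension depends only on the open coset $P_og$. Hence $(g,x)\mapsto\bar r_g(x)$ is continuous on $G\times\overline A$. By Lemma 2 it induces a continuous map

$$\bar r:\overline X\to\overline A,\qquad \bar r([1,x])=x .$$

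So $\overline A$ embeds as a retract.

*Hausdorff property.* By (a), two distinct points have the form $[k,x]$ and $[k,x']$ with $x\ne x'$. The continuous map $\bar r\circ k^{-1}$ sends them to distinct points of the Hausdorff space $\overline A$.

*Compactness.* By (a), $G=P_oNU_y$ for every $y\in\overline A$. So the compact space $P_o\times\overline A$ maps onto $\overline X$.

Finally, the image of $\overline A$ is compact, hence closed, so it is the closure of $A$.

**(c)** Let $\bar\psi:\overline A\to T$ be the given extension, and apply Lemma 2 to $(g,x)\mapsto g\bar\psi(x)$. The assertion on injectivity follows from (a). ∎

## 5. Werner's apartment

To prove Theorem A(1), we check that $\overline A_\rho$ satisfies the hypotheses of §4 and that Werner's groups are those of (2).

### 5.1. The faces

For $z\in A$, let $M(z)$ be the set of $\lambda\in\Lambda$ for which $\lambda(z)$ is maximal. For a non-empty set $M\subset\Lambda$ put

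$$F_M=\{z:M(z)=M\},\qquad L_M=\{z:\lambda(z)=\mu(z)\text{ for all }\lambda,\mu\in M\}.$$

Call the non-empty sets $F_M$ *cones*. They partition $A$. A cone $F_M$ is cut out of $L_M$ by the strict inequalities $\lambda>\mu$ for $\lambda\in M$, $\mu\notin M$. So it is convex, and

$$\langle F_M\rangle=L_M,\qquad \widetilde F_M=\{z:M(z)\supset M\},\qquad F_M+\widetilde F_M\subset F_M. \tag{3}$$

The sum of all weights is $W$-invariant, hence zero. Since $\Lambda$ spans $A^*$, this gives $F_\Lambda=L_\Lambda=\{0\}$.

**Lemma 4.** *The faces $F_Y^\Delta$ are exactly the cones.*

*Proof.* For a basis $\Delta$, write $\lambda_0=\lambda_\Delta$.

Let $Y\subset\Delta$ be admissible and put $M=\{\lambda:[\lambda_0-\lambda]\subset Y\}$. List $Y$ as $b_1,\dots,b_l$ so that each $b_i$ is non-orthogonal to $\lambda_0$ or to an earlier $b_j$. Using the reflections $s_{b_i}$, define weights $\lambda_i=s_{b_i}\lambda_{i-1}=\lambda_{i-1}-c_ib_i$. They all lie in $M$. The weight $\lambda_0$ is dominant, and distinct simple roots have non-positive scalar product. So by induction

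$$c_i=\langle\lambda_0,b_i^\vee\rangle-\sum_{j<i}c_j\langle b_j,b_i^\vee\rangle>0 .$$

Hence $L_M=\bigcap_{b\in Y}\ker b$, and therefore $F_Y^\Delta=F_M$. This set contains the point at which the roots in $Y$ vanish and the other simple roots equal $1$. So every face is a cone.

Next, every support $[\lambda_0-\lambda]$ is admissible. Let $J$ be the set of its elements that are not connected to $\lambda_0$ within $[\lambda_0-\lambda]\cup\{\lambda_0\}$. Write $\lambda_0-\lambda=\alpha+\beta$, where $\beta$ collects the terms in $J$. The longest element $w$ of the Weyl group of $J$ fixes $\lambda_0$ and $\alpha$, and sends $J$ to $-J$. Since $\lambda_0-w\lambda=\alpha+w\beta$ has non-negative coefficients, $J$ is empty.

Finally, given $z\in A$, choose $\Delta$ non-negative on $z$, so that $\lambda_0\in M(z)$. Let $Y$ be the union of the supports $[\lambda_0-\lambda]$ for $\lambda\in M(z)$. Then $Y$ is admissible, its elements vanish at $z$, and $z\in F_Y^\Delta$. So the faces cover $A$, and every cone is a face. ∎

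### 5.2. The topology

Let $\mathbb P$ be the simplex of non-zero, non-negative vectors in $\mathbb R^\Lambda$ modulo positive scalars. For $F=F_M$, send $\pi_F(z)$ to the point of $\mathbb P$ whose $\lambda$-coordinate is $e^{\lambda(z)}$ for $\lambda\in M$ and $0$ otherwise. By (3) this is a well-defined injection, and we regard $\overline A_\rho$ as a subset of $\mathbb P$.

**Lemma 5.** *The set $\overline A_\rho$ is the closure of $A$ in $\mathbb P$, and the sets $\Gamma_F(B)$ form a basis of its subspace topology. It contains $A$ as an open subspace and satisfies (C1) and (C2). The extended $N$-action is Werner's.*

*Proof.* We work with the subspace topology. The subset $A$ consists of the points of $\overline A_\rho$ with full support, so it is open. It has its usual topology, because the differences of weights span $A^*$. We make two observations on limits.

(i) *Let $F$ be a cone and $f\in F$. If $z_k\to z$ in $A$ and $f_k\in\widetilde F$, then $z_k+kf+f_k\to\pi_F(z)$.*

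This is read off from the coordinates.

(ii) *Suppose $y_k\in A$ converges to a point $p\in\mathbb P$ with support $M$. Then $F_M$ is a cone and $p=\pi_{F_M}(z)$ for some $z$. For any such $z$ we can write $y_k=z_k+f_k$, with $z_k\to z$ and $f_k\in F_M$ for large $k$.*

Indeed, $(\lambda-\mu)(y_k)$ converges for $\lambda,\mu\in M$, so $y_k$ converges in $A/L_M$. Take any lift $z$ of the limit, and write $y_k=z_k+f_k$ with $z_k\to z$ and $f_k\in L_M$. For $\lambda\in M$ and $\mu\notin M$ we have $(\lambda-\mu)(f_k)\to+\infty$. So $f_k\in F_M$ for large $k$, and $p=\pi_{F_M}(z)$.

By (i) and (ii), $\overline A_\rho$ is the closure of $A$ in $\mathbb P$.

The group $A\rtimes W$ acts continuously on $\mathbb P$: a translation $v$ multiplies the $\lambda$-coordinate by $e^{\lambda(v)}$, and $W$ permutes the coordinates. This extends its action on $A$, so it preserves $\overline A_\rho$. This proves (C1), and (i) shows that $n\,\pi_F(z)=\pi_{\bar nF}(nz)$.

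*Each $\Gamma_F(B)$ is open.* Let $p=\pi_{F'}(z)$ with $F'\subset\widetilde F$ and $z\in B+F$. Suppose that $p_k=\pi_{F_k}(y_k)$ converges to $p$. By (i), we may choose the lifts $y_k$ so close to $p_k$ in $\mathbb P$ that $y_k\to p$. Since $B+F$ is open, (ii) and (3) give

$$y_k\in(B+F)+F'\subset B+F$$

for large $k$. Also the support of $p_k$ eventually contains that of $p$, so $F_k\subset\widetilde{F'}\subset\widetilde F$. Thus $p_k\in\Gamma_F(B)$ for large $k$.

*A neighbourhood basis.* Let $p=\pi_F(z)$ and $f\in F$. Let $B_k$ be the open ball of radius $1/k$ about $z+kf$. Then

$$p\in\Gamma_F(B_k),\qquad \Gamma_F(B_k)\cap A=B_k+F. \tag{4}$$

By (i), any closed neighbourhood of $p$ contains $B_k+F$ for large $k$. It then contains the open set $\Gamma_F(B_k)$, because $A$ is dense. So the sets $\Gamma_F(B_k)$ form a neighbourhood basis at $p$. Their traces on $A$ are convex, which proves (C2). ∎

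### 5.3. Proof of Theorem A(1)

Fix $x\in\overline A_\rho$ and a root $a$, and choose $v\in A$ with $a(v)=1$. Translations act continuously on $\overline A_\rho$, so the set

$$\big\{t\in\mathbb R: x\in\overline{\{a\ge-t\}}\big\}=\big\{t\in\mathbb R: x+tv\in\overline{\{a\ge0\}}\big\}$$

is closed. It is also stable under increasing $t$, so it equals $\{t\in\mathbb R:t\ge f_x(a)\}$. For $u\in U_a\setminus\{1\}$, (F1) now gives

$$u\in U_{a,f_x(a)}\iff\varphi(u)\ge f_x(a)\iff x\in\overline{A^u}.$$

So Werner's groups $U_x$ and $P_x$ are those of (2). By Lemma 5, Theorem B applies to $\overline A_\rho$, and the space it produces is $\overline X_\rho$. ∎

## 6. Dependence on the representation

Fix a basis $\Delta$, with closed chamber $C\subset A$. Let $W_\rho$ be the stabilizer in $W$ of the highest weight of $\rho$.

**Proposition 6.** *The identity of $X$ extends to a continuous map $\overline X_\rho\to\overline X_\sigma$ if and only if $W_\rho\subset W_\sigma$.*

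*Proof.* For either representation, the defining property of the highest weight gives

$$M(z)=\{w\lambda_\Delta\}\quad\text{for } z \text{ in the interior of } wC. \tag{5}$$

Suppose the extension exists. It restricts to a map $\overline A_\rho\to\overline A_\sigma$, which commutes with the linear action of $W$ by density. Take $f$ in the interior of $C$. By (5), in each space the sequence $kf$ converges to the vertex of the simplex indexed by the highest weight. The two limits have stabilizers $W_\rho$ and $W_\sigma$, and the first maps to the second. Hence $W_\rho\subset W_\sigma$.

For the converse we first describe the cones of $\rho$ in terms of $W_\rho$. By (5), the vertices of the polytope $\operatorname{conv}\Lambda$ are the weights $w\lambda_\Delta$. By (3), the set $\{z:w\lambda_\Delta\in M(z)\}$ is the closure of an open cone, so regular points are dense in it. By (5) it therefore equals $wW_\rho C$. Now $M(z)$ is the set of weights in a face of the polytope, and a face is determined by its vertices. Consequently:

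> Two points of $A$ lie in the same cone of $\rho$ if and only if they belong to the same sets $wW_\rho C$, $w\in W$.

Suppose $W_\rho\subset W_\sigma$. Each set $wW_\sigma C$ is a union of sets $w'W_\rho C$. So each cone $F$ of $\rho$ lies in a cone $F'$ of $\sigma$.

Take $z\in A$, $f\in F$ and the balls $B_k$ of (4). They give neighbourhood bases both at $\pi_F(z)\in\overline A_\rho$ and at $\pi_{F'}(z)\in\overline A_\sigma$. Since $B_k+F\subset B_k+F'$, the inclusion $A\to\overline A_\sigma$ has the limit $\pi_{F'}(z)$ at $\pi_F(z)$. A map from a dense subspace to a regular space extends continuously if it has a limit at every point. So the inclusion extends to $\overline A_\rho$. Theorem B(c), with $T=\overline X_\sigma$, completes the proof. ∎

*Proof of Theorem A(2).* If the identity of $X$ extends in both directions, the two extensions are mutually inverse by density. So by Proposition 6 it extends to a homeomorphism if and only if $W_\rho=W_\sigma$.

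The stabilizer of a dominant weight is generated by the reflections in the simple roots orthogonal to it [Bou, V, §3.3]. Hence $W_\rho=W_\sigma$ if and only if the two highest weights are orthogonal to the same simple roots, that is, lie in the same face. There are thus at most $2^{|\Delta|}$ compactifications.

If the highest weight of $\rho$ is regular, then $W_\rho=1$, and the description above shows that the cones are the Weyl facets. The construction is then the one defining the polyhedral compactification [L]. By Proposition 6, this compactification dominates all the others. ∎
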